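\documentclass[12pt]{amsart}

\usepackage{fullpage,amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sha}{\mathord}{mcy}{"58}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\G}{{\mathbb G}}
\newcommand{\sHom}{{\mathcal H}om}
\newcommand{\sExt}{{\mathcal E}xt}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

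\title{Weil-Ch\^atelet divisibility in positive characteristic via separable torsion points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Creutz and Voloch used flat Poitou-Tate duality to determine which locally trivial torsors under an abelian variety over a global field of characteristic $p$ are divisible by $p^n$ in the Weil-Ch\^atelet group. We give a simpler proof of their criterion. A short computation with the Cartier operator shows that only torsion points defined over the separable closure obstruct divisibility, after which \'etale duality suffices. We also verify by hand their two counterexamples to local-global divisibility by $8$ over $\F_2(t)$, using the formulas for $2$-descent and the reciprocity law for the Brauer group.
\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be an abelian variety over a global field $k$, and let $A^*$ be its dual. For a commutative group scheme $G$ over $k$, write $\HH^i(k,G)$ for flat cohomology and set
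\[
 \Sha^1(k,G):=\ker\Bigl(\HH^1(k,G)\to\prod_v \HH^1(k_v,G)\Bigr).
\]
Thus $\Sha(k,A):=\Sha^1(k,A)$ consists of the locally trivial classes in the Weil-Ch\^atelet group $\HH^1(k,A)$. The question whether $\Sha(k,A)\subset m\HH^1(k,A)$ for all $m\ge1$ goes back to Cassels \cite[Problem 1.3]{CasIII}. For $m$ prime to the characteristic, the known results include the following:
\begin{enumerate}
 \item the inclusion holds if $A$ is an elliptic curve and $m$ is prime \cite{CasIV};
 \item for every prime $m$ it fails for some abelian variety over $\Q$ \cite{Cre13}, and for $m=4$ and $m=9$ it fails for some elliptic curve over $\Q$ \cite{Cre16};
 \item\label{it:crit} the elements of $\Sha(k,A)$ that lie in $m\HH^1(k,A)$ can be recognized by means of the Cassels-Tate pairing \cite[Theorem 4]{Cre13}.
\end{enumerate}

Powers of the characteristic were treated by Creutz and Voloch \cite{CV}. We give simpler proofs of the three theorems stated in their introduction. The first two are counterexamples.

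\begin{Theorem}[Proposition~\ref{prop:H1}]\label{thm:H1}
Over $k=\F_2(t)$, the inclusion $\Sha(k,E)\subset 8\HH^1(k,E)$ fails for some non-isotrivial elliptic curve $E$ with $j(E)\in k^8$.
\end{Theorem}

\begin{Theorem}[Proposition~\ref{prop:H0}]\label{thm:H0}
Over $k=\F_2(t)$, some non-isotrivial elliptic curve $E$ with $j(E)\in k^8$ has, for each $n\ge 3$, a rational point that lies in $2^nE(k_v)$ for all $v$ but not in $2^nE(k)$.
\end{Theorem}

The third is their general result, the analogue of~\eqref{it:crit}. They prove it for $m=p^n$; the argument below applies to every $m$.

\begin{Theorem}\label{thm:main}
Suppose $k$ has characteristic $p>0$, let $m\ge1$, and let $I$ be the image of the natural map $\Sha^1(k,A^*[m])\to\Sha(k,A^*)$. Then a class $T\in\Sha(k,A)$ belongs to $m\HH^1(k,A)$ exactly when it is orthogonal to $I$ under the Cassels-Tate pairing. Consequently, $\Sha(k,A)\subset m\HH^1(k,A)$ exactly when $I$ is contained in the maximal divisible subgroup of $\Sha(k,A^*)$.
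\end{Theorem}

The difficulty when $p\mid m$ is that $A[m]$ is not \'etale, so the arguments with Galois cocycles used over number fields do not apply (see also \cite[\S6]{Cre25}). The only earlier proof we know is that of \cite{CV}. It compares the Cassels-Tate pairing with the flat Poitou-Tate duality of Gonz\'alez-Avil\'es \cite{GA}. That duality rests in turn on the local and global duality theorems for finite flat group schemes; a complete proof of the global one is the subject of \cite{DH}.

We replace these results by a direct proof that $\HH^2(k,G^D)=0$ for every finite commutative group scheme $G$ with no nonzero point over the separable closure (Theorem~\ref{thm:vanish}). Here $G^D$ is the Cartier dual. The proof comes down to inverting a Moore matrix. This vanishing allows $A^*[m]$ to be replaced by its largest \'etale subgroup, and in Section~\ref{sec:proof} the criterion then follows from the classical Artin-Verdier theorem for \'etale sheaves. The last sentence of Theorem~\ref{thm:main} is a translation of the criterion by means of the known kernel of the Cassels-Tate pairing. As in \cite{CV}, we quote that description of the kernel. Its proof does use flat duality, but nothing else here depends on it.

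In \cite{CV}, Theorem~\ref{thm:H1} is deduced from Theorem~\ref{thm:main}, the computation of $\Sha^1(k,E[8])$, the computation of an analytic rank, and the work of Tate and Milne on the Birch and Swinnerton-Dyer conjecture. Their proof of Theorem~\ref{thm:H0} uses generators of $E(k)$ and the vanishing of $\Sha(k,E)[2]$. In Section~\ref{sec:examples} we treat the same two curves without any of these inputs, and we write down the offending torsor.

\section{Separable torsion points and divisibility}

In this section $k$ is a global field of characteristic $p$ with separable closure $k_s$, and all group schemes are commutative. If $G$ is finite over $k$, let $G^\natural\subset G$ be the \'etale subgroup corresponding to the Galois module $G(k_s)$. Since $\HH^1(k_s,G^\natural)=0$, we have
\begin{equation}\label{eq:nopoints}
 (G/G^\natural)(k_s)=0.
\end{equation}
We show that both conditions in Theorem~\ref{thm:main} involve only $A^*[m]^\natural$. For the orthogonality condition this is known from \cite{GAT} and \cite[Example C.4.3]{CGP}, and we recall the argument.

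\begin{Lemma}\label{lem:sha}
For $G$ finite, the map $\Sha^1(k,G^\natural)\to\Sha^1(k,G)$ is surjective.
\end{Lemma}

\begin{proof}
Let $Y$ be a locally trivial $G$-torsor, and let $Y^\natural\subset Y$ be the \'etale subscheme corresponding to $Y(k_s)$. As $Y$ is finite and $k_v/k$ is separable, every $k_v$-point of $Y$ lies in $Y^\natural$. So $Y^\natural$ is a locally trivial $G^\natural$-torsor, and it induces $Y$.
\end{proof}

For the divisibility condition we need the following theorem.

\begin{Theorem}\label{thm:vanish}
If $G$ is a finite group scheme over $k$ with $G(k_s)=0$, then $\HH^2(k,G^D)=0$.
\end{Theorem}

\begin{Remark}
The statement can also be read off from Lemma~\ref{lem:sha} and the flat Poitou-Tate sequence of \cite{GA}. Our point is that it needs no arithmetic: the proof uses only that $[k:k^p]=p$. The use of differential forms and the Cartier operator to compute such cohomology groups is classical; see \cite{AM}.
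\end{Remark}

\begin{proof}[Proof of Theorem~\ref{thm:vanish}]
The prime-to-$p$ part of $G$ is \'etale, hence zero. Over $k_s$, the simple group schemes of $p$-power order are $\Z/p$, $\mu_p$ and $\alpha_p$. Each is the kernel of an isogeny of $\G_a$ or $\G_m$, so $\HH^i(k_s,G^D)=0$ for $i\ge2$. Since $\Gal(k_s/k)$ has $p$-cohomological dimension at most $1$, the Hochschild-Serre spectral sequence gives
\[
 \HH^2(L,G^D)=\HH^1\bigl(\Gal(k_s/L),\HH^1(k_s,G^D)\bigr)
\]
for every finite separable $L/k$. For the same reason, corestriction from $L$ to $k$ is surjective on the right hand side. We are therefore free to replace $k$ by a finite separable extension.

We argue by induction on the order of $G$, for all $k$ at once. Suppose $G\ne0$. A simple subgroup $H$ of $G_{k_s}$ cannot be $\Z/p$. After extending $k$, we may thus assume that $G$ contains $H=\mu_p$ or $H=\alpha_p$, and also that $N=(G/H)^\natural$ is constant. Let $G_1\subset G$ be the preimage of $N$. By~\eqref{eq:nopoints} and induction, $\HH^2(k,(G/G_1)^D)=0$. So it is enough to prove that $\HH^2(k,G_1^D)=0$.

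As $G_1(k)=0$, the boundary map $N(k)\to\HH^1(k,H)$ of $0\to H\to G_1\to N\to0$ is injective. Hence $N\simeq(\Z/p)^r$, and a basis of $N$ maps to classes $\xi_1,\dots,\xi_r$ that are linearly independent over $\F_p$. The dual sequence $0\to\mu_p^r\to G_1^D\to H^D\to0$ yields an exact sequence
\[
 \HH^1(k,H^D)\to\Br(k)[p]^r\to\HH^2(k,G_1^D)\to\HH^2(k,H^D).
\]
The last term vanishes, because $H^D$ is the kernel of an isogeny of $\G_a$. Up to sign, the first map is $a\mapsto(a\cup\xi_1,\dots,a\cup\xi_r)$. The lemma below shows that it is surjective.
\end{proof}

\begin{Lemma}\label{lem:moore}
Let $H$ be $\mu_p$ or $\alpha_p$, and let $\xi_1,\dots,\xi_r\in\HH^1(k,H)$ be linearly independent over $\F_p$. Then $a\mapsto(a\cup\xi_i)_i$ maps $\HH^1(k,H^D)$ onto $\Br(k)[p]^r$.
\end{Lemma}

\begin{proof}
We first recall how these cup products are computed. The module $\Omega=\Omega^1_{k/\F_p}$ has dimension $1$ over $k$. It carries the Cartier operator $C$, which is additive and satisfies $C(f^p\eta)=fC\eta$. There is a surjective homomorphism $\Omega\to\Br(k)[p]$, $\eta\mapsto[\eta]$, such that $[C\eta]=[\eta]$ and $[a\,db/b]$ is the class of the cyclic algebra $[a,b)$ \cite[\S9.2]{GS}. The group $\HH^1(k,H)$ is $k^\times/k^{\times p}$ or $k/k^p$, and it embeds in $\Omega$ by $b\mapsto db/b$ or $b\mapsto db$, respectively. The group $\HH^1(k,H^D)$ is a quotient of $k$. If $\xi\in\HH^1(k,H)$ has image $\omega\in\Omega$, then, with a sign depending only on conventions,
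\begin{equation}\label{eq:cup}
 a\cup\xi=\pm[a\omega]\qquad(a\in k).
\end{equation}

For $\mu_p$, this is the usual expression of a cyclic algebra as a cup product. For $\alpha_p$ it is also classical (cf.\ \cite[III, \S6]{ADT}) and can be seen as follows. Let $\alpha_p\times\alpha_p$ act on the matrix algebra $\End(k[x]/x^p)=k\langle x,y\rangle/(x^p,y^p,yx-xy-1)$ by translating $x$ and $y$. This action is conjugation by truncated exponentials in $y$ and $x$, whose commutator is the Cartier pairing. So $\pm a\cup b$ is the class of the twisted algebra, in which $x^p=a$, $y^p=b$ and $yx-xy=1$. There $z=xy$ satisfies $z^p-z=ab$ and $yz=(z+1)y$. For $b\ne0$ the class is therefore $[ab,b)=[a\,db]$.

Now fix a nonzero $\theta\in\Omega$, and let $f_i\theta$ be the image of $\xi_i$. The $f_i\in k$ are linearly independent over $\F_p$, so the Moore matrix $(f_i^{p^j})_{1\le i\le r,\,0\le j<r}$ is invertible. Given $\eta_1,\dots,\eta_r\in\Omega$, we can thus solve $\sum_j f_i^{p^j}\zeta_j=\eta_i$ for $\zeta_0,\dots,\zeta_{r-1}\in\Omega$. Define $a\in k$ by $a\theta=\sum_jC^j\zeta_j$. Then for every $i$,
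\[
 [af_i\theta]=\sum_j\bigl[C^j(f_i^{p^j}\zeta_j)\bigr]=\sum_j\bigl[f_i^{p^j}\zeta_j\bigr]=[\eta_i].
\]
By~\eqref{eq:cup} this proves the lemma.
\end{proof}

\begin{Corollary}\label{cor:reduce}
Let $N=A^*[m]^\natural$, and let
\begin{equation}\label{eq:isog}
 0\to N^D\to B\stackrel{\varphi}{\to}A\to0
\end{equation}
be the sequence given by the isogeny dual to $A^*\to A^*/N$. Then $m\HH^1(k,A)$ is the kernel of the boundary map $\partial:\HH^1(k,A)\to\HH^2(k,N^D)$.
\end{Corollary}

\begin{proof}
Multiplication by $m$ on $A^*$ factors through $A^*/N$. Dualizing gives $m=\varphi\psi$, where $\psi:A\to B$ has kernel $(A^*[m]/N)^D$. By~\eqref{eq:nopoints} and Theorem~\ref{thm:vanish}, $\HH^2(k,\ker\psi)=0$, so $\psi$ is surjective on $\HH^1$. Hence $m\HH^1(k,A)=\varphi\HH^1(k,B)=\ker\partial$.
\end{proof}

\section{Examples}\label{sec:examples}

This section is independent of the others. Let $k=\F_2(t)$ and $\wp(z)=z^2+z$. In a field $L\supset k$, write $u\equiv u'$ if $u-u'\in\wp L$. None of $t$, $1/t$, $t+1/t$ is $\equiv0$ in $k$, since each has a simple pole. However,
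\begin{equation}\label{eq:local}
 \text{in every $k_v$, at least one of $t$, $1/t$, $t+1/t$ is $\equiv0$.}
\end{equation}
Indeed, Hensel's lemma gives $t\equiv0$ at $v=0$ and $1/t\equiv0$ at $v=\infty$. At any other place $t$ and $1/t$ lie in the valuation ring, whose image in $k_v/\wp k_v$ has order $2$.

For $b\in k^\times$ consider the elliptic curve
\[
 E_b:\ y^2+xy=x^3+t^8x^2+b^4,\qquad j(E_b)=b^{-4}.
\]
The substitution $y=xz+b^2$ turns this into $\wp(z)=x+t^8+b^2/x$. So $x\in L^\times$ is the abscissa of an $L$-point if and only if $x+t\equiv b^2/x$. The only point of order $2$ is $P_2=(0,b^2)$. Doubling sends the abscissa $x$ to $(x+b^2/x)^2$. Hence, whenever $t\equiv0$ in $L$, there is a point $P_4\in E_b(L)$ of order $4$ with abscissa $b$.

We have $E_b[2]=\Z/2\times\mu_2$, where $\Z/2$ is generated by $P_2$ and $\mu_2$ is the kernel of Frobenius. By \cite{Kra} (see also \cite{Vol}), the Kummer map
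\[
 \delta:E_b(L)/2E_b(L)\hookrightarrow\HH^1(L,E_b[2])=L/\wp L\times L^\times/L^{\times2}
\]
is given by
\begin{equation}\label{eq:delta}
 \delta(P_2)=(t,1),\qquad \delta(Q)=\bigl(x(Q)+t,\ x(Q)\bigr)\quad\text{for }Q\ne0,P_2.
\end{equation}
Let $W(u,f)\in\HH^1(L,E_b)$ be the image of $(u,f)\in\HH^1(L,E_b[2])$. Tate's bilinear pairing $\HH^1(L,E_b)\times E_b(L)\to\Br(L)$ is computed on such classes by cup product with $\delta(Q)$ under the Weil pairing. Explicitly,
\begin{equation}\label{eq:tate}
 \bigl(W(u,f),Q\bigr)=[u,f')+[u',f)\qquad\text{if }\delta(Q)=(u',f').
\end{equation}

\begin{Proposition}\label{prop:H1}
Let $b=t+1/t$ and $E=E_{b^2}$, and let $F:E_b\to E_b^{(2)}\simeq E$ be the Frobenius isogeny. Then $T=F(W(1,1))$ lies in $\Sha(k,E)$ but not in $8\HH^1(k,E)$.
\end{Proposition}

\begin{proof}
Over any field $L\supset k$, the kernel of $F$ on $\HH^1(L,E_b)$ consists of the classes $W(0,f)$. So $T$ is trivial at $v$ as soon as some $Q\in E_b(k_v)$ has $\delta(Q)=(1,f)$ for some $f$. The following table supplies such a point.
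\[
\begin{array}{l|l}
 \text{condition on }v & Q\\ \hline
 1\equiv0 & 0\\
 t\equiv1 & P_2\\
 t\equiv0,\ 1/t\equiv1 & P_4\\
 1/t\equiv0 & \text{abscissa }x=t^2+1\\
 v=0 & \text{abscissa }x=1+1/t+1/t^2
\end{array}
\]
In the last two rows $b^2/x$ equals $1+1/t^2$ and $(1+t^4)/(1+t+t^2)$, respectively, so $x+t\equiv1\equiv b^2/x$ in both. The rows cover all places. The fourth includes $v=\infty$, and if $v\ne0,\infty$ and $1\not\equiv0$, then each of $t$ and $1/t$ is $\equiv0$ or $\equiv1$. Thus $T\in\Sha(k,E)$.

Suppose $T=8T'$, and let $V:E\to E_b$ be the dual of $F$. Then $F(4VT')=T$, so $4VT'=W(1,f)$ for some $f\in k^\times$. Being divisible by $4$, this class pairs trivially with $P_2$ and $P_4$. By~\eqref{eq:delta} and~\eqref{eq:tate}, the following hold in $\Br(k_v)$:
\[
 [t,f)=0\ \text{ for all }v,\qquad\quad [1/t,f)=[1,b)\ \text{ if }t\equiv0\text{ in }k_v.
\]
Consider the local invariants of $[1/t,f)\in\Br(k)$. If $t\not\equiv0$ in $k_v$, then $1/t\equiv0$ or $1/t\equiv t$ by~\eqref{eq:local}, and the invariant is $0$. If $t\equiv0$ in $k_v$, the invariant is that of $[1,b)$, namely $\frac12\deg(v)\,v(b)$. Now $b=(t+1)^2/t$ has odd valuation exactly at $0$ and $\infty$, and $t\equiv0$ holds at $0$ but not at $\infty$. So $[1/t,f)$ has a nonzero invariant at $v=0$ and nowhere else. This contradicts the reciprocity law.
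\end{proof}

\begin{Remark}
The torsor $T$ is the double cover $\wp(r)=x+t+1$ of $E_b$. It has the affine model
\[
 (r^2+r+t+1)(s^2+s+1)=t^2+t^{-2}.
\]
Sums of local symbols like those above occur in Kramer's second descent \cite{Kra}, which Shukla \cite{Shu} has identified with the Cassels-Tate pairing on classes killed by $V$. The proof above does not need this identification.
\end{Remark}

The next argument follows the pattern of Wang's counterexample to Grunwald's theorem, as adapted to elliptic curves over $\Q$ in \cite{DZ} and \cite[\S3]{Cre16}. The point $P$ is the one found in \cite{CV}.

\begin{Proposition}\label{prop:H0}
Let $E=E_{1/t^2}$ and $P=(t^2+t^{-2},\ t^6+t^4+t^{-4})\in E(k)$. If $n\ge3$, then $2^{n-1}P$ lies in $2^nE(k_v)$ for all $v$, but not in $2^nE(k)$.
\end{Proposition}

\begin{proof}
By~\eqref{eq:delta}, $\delta(P)=(1/t,1)$. Over $k_v$ this equals $\delta(P_4)$ if $t\equiv0$, it is trivial if $1/t\equiv0$, and it equals $\delta(P_2)$ if $t+1/t\equiv0$. So~\eqref{eq:local} gives $P\in2E(k_v)+E(k_v)[4]$, whence $2^{n-1}P\in2^nE(k_v)$.

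Over $k$ the class $\delta(P_2)$ is nontrivial, so $E(k)[2^\infty]=\{0,P_2\}$. An equation $2^{n-1}P=2^nQ$ in $E(k)$ would therefore give $P-2Q\in\{0,P_2\}$. Applying $\delta$, we would get $1/t\equiv0$ or $1/t\equiv t$ in $k$, and both are false.
\end{proof}

The two curves have $j$-invariants $(t+1/t)^{-8}$ and $t^8$, so Theorems~\ref{thm:H1} and~\ref{thm:H0} follow.

\section{The proof of Theorem~\ref{thm:main}}\label{sec:proof}

Let $N=A^*[m]^\natural$, with inclusion $\iota:N\to A^*$. By Lemma~\ref{lem:sha}, $I=\iota\Sha^1(k,N)$. Let $X$ be the smooth complete curve with function field $k$. Below, $j:U\hookrightarrow X$ is a nonempty affine open, which we shrink as needed. We assume that $A$ and $A^*$ extend to dual abelian schemes over $U$, and $N$ to a finite \'etale subgroup of $A^*$. Then~\eqref{eq:isog} extends too, and we keep the same letters. Cohomology with compact support fits into exact sequences
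\begin{equation}\label{eq:support}
 \HH^1_c(U,G)\to\HH^1(U,G)\to\bigoplus_{v\notin U}\HH^1(k_v,G).
\end{equation}

We use the same definition of the Cassels-Tate pairing as \cite{CV}, namely that of \cite[II, \S5 and III, \S9]{ADT} and \cite{GA}. The formulas $\sHom(A^*,\G_m)=0$ and $\sExt^1(A^*,\G_m)=A$ give a morphism $A\to R\sHom(A^*,\G_m)[1]$, and hence a map
\[
 e:\HH^1(U,A)\to\Ext^2_U(A^*,\G_m).
\]
Given $T\in\Sha(k,A)$ and $T'\in\Sha(k,A^*)$, and $U$ small enough, extend $T$ to $\HH^1(U,A)$ and lift $T'$ to $T'_c\in\HH^1_c(U,A^*)$. The pairing is the Yoneda product
\[
 \langle T,T'\rangle=e(T)\cdot T'_c\in\HH^3_c(U,\G_m)=\Q/\Z,
\]
which is independent of the choices. Up to sign it does not matter which class is given compact support, since either product equals the product of two compactly supported lifts.

Our arithmetic input is \'etale Artin-Verdier duality (\cite{Den}, \cite[Theorem II.3.1]{ADT}): \emph{for a finite \'etale commutative group scheme $N$ over $U$, of any order, the Yoneda product
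\begin{equation}\label{eq:AV}
 \Ext^2_U(N,\G_m)\times\HH^1_c(U,N)\to\HH^3_c(U,\G_m)=\Q/\Z
\end{equation}
is a perfect pairing of finite groups.} As $N$ is \'etale and $\G_m$ is smooth, these three groups are the same in the \'etale and flat topologies. In particular $\HH^1_c(U,N)=\HH^1_{\text{\'et}}(X,j_!N)$; see \cite[Proposition 2.1(4)]{DH}.

Suppose first that $T\in\Sha(k,A)$ equals $mT_1$ with $T_1\in\HH^1(k,A)$, and let $x\in\Sha^1(k,N)$. For small $U$, the equation $T=mT_1$ holds in $\HH^1(U,A)$, and $x$ lifts to some $x_c\in\HH^1_c(U,N)$ by~\eqref{eq:support}. Since $m$ kills $N$, we get $\langle T,\iota x\rangle=e(T_1)\cdot\iota(mx_c)=0$.

Conversely, suppose that $T$ is orthogonal to $I$. The image of $\HH^1_c(U,N)$ in $\HH^1(k,N)$ is finite, can only decrease when $U$ shrinks, and consists of classes that are trivial at all $v\notin U$. For each class in this image that is not in $\Sha^1(k,N)$, remove from $U$ a place at which it is nontrivial. (This device is taken from \cite[\S4]{HS} and \cite[\S4]{GA}.) Now every $x_c\in\HH^1_c(U,N)$ has its image $x$ in $\Sha^1(k,N)$, so
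\[
 \iota^*e(T)\cdot x_c=e(T)\cdot\iota x_c=\langle T,\iota x\rangle=0.
\]
By~\eqref{eq:AV}, $\iota^*e(T)=0$ in $\Ext^2_U(N,\G_m)$.

It remains to recognize this class. Since $N$ is locally constant and $\G_m$ is divisible in the flat topology, $R\sHom(N,\G_m)=N^D$. Thus $\Ext^2_U(N,\G_m)=\HH^2(U,N^D)$, and the sequence $0\to N\to A^*\to A^*/N\to0$ gives a triangle
\[
 N^D\to R\sHom(A^*/N,\G_m)[1]\to R\sHom(A^*,\G_m)[1]\stackrel{\iota^*}{\to}N^D[1].
\]
Its first three terms lie in degrees $\ge0$, and their cohomology in degree $0$ is the sequence~\eqref{eq:isog}, by the construction of the dual isogeny. Hence $\iota^*e(T)=\pm\partial T$. So $\partial T=0$, and Corollary~\ref{cor:reduce} gives $T\in m\HH^1(k,A)$. This proves the criterion.

Finally, the annihilator of $\Sha(k,A)$ under the Cassels-Tate pairing is the maximal divisible subgroup of $\Sha(k,A^*)$ (\cite[II.5.6 and III.9.5]{ADT}, \cite[Theorem 1.2]{GA}). Applying the criterion to every $T$ therefore gives the last sentence of the theorem. \qed

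\end{document}
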